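\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\Cas}{\mathcal C}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand\norm[1]{\lVert #1 \rVert}
\newcommand\inner[1]{\langle #1 \rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{The adiabatic Dyson equation with arbitrary symmetric kernels: well-posedness and a sharp bound on the ionization threshold}
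\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adiabatic Dyson equation of time-dependent density functional theory without assuming that the kernel is bounded. For an arbitrary symmetric kernel, we prove that the equation is solvable, even for a short time, if and only if the kernel is self-adjoint and satisfies a G\aa rding inequality. The solution is then given by the Casida formula, which Carvalho Corso established for bounded kernels. We next determine how far a kernel can raise the ionization threshold of a Kohn-Sham system when no compactness is assumed. The continuum above the ionization energy of the second highest occupied orbital survives for every kernel, and this bound is sharp. In particular, no adiabatic approximation raises the threshold if the highest occupied level is degenerate. Finally, for generalized gradient approximations we reduce solvability to a pointwise ellipticity condition. For the PBE and B88 functionals, this condition fails in sufficiently stretched centrosymmetric molecules.
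\end{abstract}

\tableofcontents

\section{Introduction}

Linear response time-dependent density functional theory computes excitation spectra in two steps. One forms the density-density response function (DDRF) $\chi_0$ of a non-interacting Kohn-Sham system, and then accounts for the interaction by solving a Dyson equation \cite{Casida,Ullrich}. In most computations the Hartree-exchange-correlation kernel is approximated by a time-independent operator $F$. With $\star$ denoting convolution in time, the equation then reads
\begin{align}
\chi_F=\chi_0+\chi_0\star F\chi_F. \label{eq:Dyson}
\end{align}

For the random phase approximation (RPA), equation \eqref{eq:Dyson} was analyzed in \cite{CDF}. Carvalho Corso \cite{Corso} then treated all symmetric kernels that are bounded between two $L^2$ spaces weighted by the ground state density, a class that contains the adiabatic local density approximation (ALDA). He expressed $\widehat{\chi_F}$ through the resolvent of a self-adjoint Casida operator \cite[Theorem 2.3]{Corso}. He also proved that relatively compact kernels preserve the maximal domain of meromorphic continuation, and hence the ionization threshold \cite[Theorem 2.7]{Corso}. Dupuy, Letournel and Levitt \cite{DLL} derived the linear response from the nonlinear dynamics for smooth local functionals. They too found that the threshold does not move, and they proved the existence of resonances.

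These results leave two questions open. First, the kernel of a generalized gradient approximation (GGA) is a second order differential operator. It is as strong as the kinetic energy and is covered by none of these works. Second, without compactness the threshold can move, and for one electron it can be raised by any amount \cite[remark after Proposition 2.9]{Corso}. To our knowledge, no restriction was known for several electrons. We address both questions as follows.
\begin{enumerate}[label=(\arabic*)]
\item We characterize the symmetric kernels for which \eqref{eq:Dyson} is solvable, and prove the Casida formula for all of them. Neither boundedness of $F$ nor a spectral gap is assumed (Theorem~\ref{thm:wp}).
\item We extend the invariance of the maximal domain to unbounded kernels under a weaker compactness condition. For bounded kernels we prove a converse (Theorem~\ref{thm:domain}).
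\item For Kohn-Sham systems we drop compactness altogether. No kernel removes any part of the continuum above the ionization energy of the second highest occupied orbital, and this is sharp (Theorem~\ref{thm:threshold} and Proposition~\ref{prop:sharp}).
\item For GGA kernels we show that solvability amounts to ellipticity (Theorem~\ref{thm:gga}), and that standard functionals lose it upon dissociation (Corollary~\ref{cor:nogo}).
\end{enumerate}

\section{Main results}

We use the setting of \cite{Corso}. Let $(\Omega,\mu)$ be a measure space and let $H$ be a self-adjoint operator on $\mathcal H_N=\bigwedge^N L^2(\Omega,d\mu)$.

\begin{assumption}\label{as:H}
$H$ commutes with complex conjugation, and $\mathcal E_0=\inf\sigma(H)$ is an eigenvalue.
\end{assumption}

The eigenvalue need not be simple or isolated; if it is both, we say that $H$ \emph{has a gap}. Fix a real normalized ground state $\Psi_0$ with density $\rho$. Let $\K=\{\Psi_0\}^\perp$, and let $A\ge0$ be the restriction of $H-\mathcal E_0$ to $\K$, denoted by $H_\#$ in \cite{Corso}. The spaces $L^2_\rho$ and $L^2_{1/\rho}$, with weights $\rho$ and $1/\rho$, are dual to each other under the $L^2$ pairing. By the Cauchy-Schwarz inequality,
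\[
(B\Phi)(r)=N\int_{\Omega^{N-1}}\Psi_0(r,\tilde r)\Phi(r,\tilde r)\,d\tilde r
\]
defines a bounded operator $B:\K\to L^2_{1/\rho}$.

\subsection{The density-density response function}

Set $Z=\sqrt2\,BA^{1/2}$, and let $\theta$ be the Heaviside function. The DDRF of $H$ and its Fourier transform are
\[
\chi_0(t)=-2\theta(t)B\sin(tA)B^*,\qquad \widehat{\chi_0}(z)=Z(z^2-A^2)^{-1}Z^*\quad(\im z>0).
\]
Our space of densities is determined by $\chi_0$ itself. Put
\[
G=(1+A^2)^{-1},\qquad L=ZG^{1/2},\qquad X=\ran L\subset L^2_{1/\rho},
\]
so that $-\widehat{\chi_0}(i)=LL^*$. We give $X$ the Hilbert norm $\norm n_X=\min\{\norm w:Lw=n\}$. If $H$ has a gap, then $X=B\,D(A^{1/2})$ is the space of transition densities of finite energy.

Every potential in $L^2_\rho$ defines an element of the anti-dual $X^\star$, and $L^*$ extends to an isometry $X^\star\to\K$. The identity
\[
\chi_0=-\delta_0\,LL^*-(1-\partial_t^2)\Big(\theta(t)\,L\,\frac{\sin(tA)}{A}\,L^*\Big)
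\]
shows that $\chi_0$ is a tempered distribution with values in $\mathcal B(X^\star,X)$.

\subsection{Well-posedness of the Dyson equation}

A \emph{kernel} is any linear map $F:D(F)\subset X\to X^\star$ that is symmetric, meaning that $\inner{n,Fn}$ is real for all $n\in D(F)$. It is \emph{self-adjoint} if it becomes so after the Riesz identification of $X^\star$ with $X$. We reserve the name \emph{bounded kernel} for the restriction to $X$ of a symmetric operator in $\mathcal B(L^2_{1/\rho},L^2_\rho)$, which is the class studied in \cite{Corso}. We use a weak notion of solution, with no growth condition.

\begin{definition}[Solution]
Let $0<t_*\le\infty$. A \emph{solution up to time $t_*$} is a $\mathcal B(X^\star,X)$-valued distribution $\chi$ on $(-\infty,t_*)$, vanishing for $t<0$, with the following properties. For each test function $\varphi$, the range of $\chi(\varphi)$ lies in $D(F)$. The map $\varphi\mapsto F\chi(\varphi)$ is a $\mathcal B(X^\star)$-valued distribution. Finally, $\chi=\chi_0+\chi_0\star F\chi$ on $(-\infty,t_*)$.
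\end{definition}

The \emph{Casida form} of $F$ is
\[
q_F(u)=\norm{Au}^2+\inner{Zu,FZu},\qquad u\in D(A),\ Zu\in D(F).
\]

\begin{theorem}[Well-posedness and solution formula]\label{thm:wp}
Under Assumption~\ref{as:H}, the following are equivalent for every kernel $F$.
\begin{enumerate}[label=(\alph*)]
\item Equation \eqref{eq:Dyson} has a solution up to some time $t_*>0$.
\item The operator $1-\widehat{\chi_0}(i\eta)F$ maps $D(F)$ onto $X$ for all large $\eta>0$.
\item $F$ is self-adjoint, and there are $\delta,C>0$ such that
\begin{align}
q_F(u)\ge\delta\norm{Au}^2-C\norm u^2\quad\text{on the domain of }q_F.\label{eq:Garding}
\end{align}
\end{enumerate}
If they hold, then $q_F$ is closable and its closure is the form of a semi-bounded self-adjoint operator $\Cas$ on $\K$. The solution exists for all times, is unique up to any time, and satisfies
\begin{align}
\widehat{\chi_F}(z)=Z(z^2-\Cas)^{-1}Z^*\quad(\im z\text{ large}),\qquad
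\chi_F(t)=-\theta(t)\,Z\,\frac{\sin(t\sqrt\Cas)}{\sqrt\Cas}\,Z^*.\label{eq:Casida}
\end{align}
In particular, $\chi_F$ is a strongly continuous function with values in $\mathcal B(L^2_\rho,L^2_{1/\rho})$.
\end{theorem}

In \eqref{eq:Casida}, $Zg(\Cas)Z^*$ stands for $Y(\Cas+\alpha)^{1/2}g(\Cas)Y^*$, where $\alpha$ is large and $Y=Z(\Cas+\alpha)^{-1/4}$. We show below that $Y$ is bounded from $\K$ to $L^2_{1/\rho}$. Kernels satisfying (a)--(c) will be called \emph{admissible}.

\begin{remark*}[Bounded kernels]
For a bounded kernel, $|\inner{Zu,FZu}|\lesssim\norm{Au}\norm u$. Such kernels are therefore admissible, and \eqref{eq:Casida} contains \cite[Theorem 2.3 and Corollary 2.4]{Corso}.
\end{remark*}

\begin{remark*}[Hamiltonians with a gap]
If $H$ has a gap, put $\Phi=A^{1/2}u$. Since $\norm u^2\lesssim\norm\Phi^2\le\norm{Au}\norm u$, inequality \eqref{eq:Garding} is equivalent, up to a change of constants, to
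\begin{align}
\norm{A^{1/2}\Phi}^2+2\inner{B\Phi,FB\Phi}\ge\delta\norm{A^{1/2}\Phi}^2-C\norm\Phi^2.\label{eq:Garding2}
\end{align}
\end{remark*}

\subsection{The maximal domain}

For admissible $F$, the $\mathcal B(L^2_\rho,L^2_{1/\rho})$-valued function $\lambda\mapsto Z(\lambda-\Cas)^{-1}Z^*$ is holomorphic on $\C\setminus\R$. Let $\Sigma_F$ be the set of real points across which it does not extend meromorphically, where poles are required to have finite rank. Then
\[
\mathcal D_F=\{z\in\C:z^2\notin\Sigma_F\}
\]
is the maximal domain of \cite{Corso}. When $\Sigma_F\subset[0,\infty)$, the \emph{ionization threshold} of $\chi_F$ is $(\inf\Sigma_F)^{1/2}$.

We split $\K$ into a dark and a bright subspace, neither of which depends on $F$:
\[
\K_d=\{u\in\K:Lg(A)u=0\text{ for all bounded Borel }g\},\qquad\K_b=\K_d^\perp.
\]
Let $P_E$ be the spectral projection of $A$ on $[0,E]$. We say that $F$ is \emph{compact at finite energy} if, for every $E<\infty$, the operator $FZP_E:\K\to X^\star$ is everywhere defined and compact.

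\begin{theorem}[Invariance of the maximal domain]\label{thm:domain}
Let $F$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item $\K_b$ reduces $\Cas$, and $\Sigma_F=\ess(\Cas|_{\K_b})$.
\item If $F$ is compact at finite energy, then $\mathcal D_F=\mathcal D_0$.
\item A bounded kernel $F$ is compact at finite energy if and only if $\mathcal D_{F+F'}=\mathcal D_{F'}$ for every bounded kernel $F'$.
\end{enumerate}
\end{theorem}

The hypothesis of \cite[Theorem 2.7]{Corso} is that $F$ is bounded and $B^*FB:D(A)\to\K$ is compact. It implies compactness at finite energy. Part (ii) also allows kernels of the same order as $H$.

\subsection{The ionization threshold of Kohn-Sham systems}

We now take $\Omega=\R^3$ and use atomic units.

\begin{assumption}\label{as:KS}
$H=\sum_{j=1}^Nh_j$ with $h=-\frac12\Delta+v$. The potential $v\in L^2_{\rm loc}(\R^3)$ is real, is locally bounded outside a finite set $\mathcal S$, and satisfies $v(r)=o(|r|^{-1/2})$ at infinity. The operator $h$ has at least $N$ negative eigenvalues, and $H$ has a gap.
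\end{assumption}

Let $-I_1\le\dots\le-I_N<0$ be the lowest eigenvalues of $h$, counted with multiplicity, and let $\phi_1,\dots,\phi_N$ be corresponding real orthonormal eigenfunctions. We will see that $\Sigma_0=[I_N^2,\infty)$. In the next theorem, nothing is assumed about $F$ beyond solvability of the Dyson equation.

\begin{theorem}[Persistence of the continuum]\label{thm:threshold}
Let Assumption~\ref{as:KS} hold with $N\ge2$. Then every admissible kernel $F$ satisfies
\[
[I_{N-1}^2,\infty)\subset\Sigma_F .
\]
In particular, no adiabatic approximation raises the ionization threshold above $I_{N-1}$.
\end{theorem}

The bound is attained, already by local bounded kernels.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let Assumption~\ref{as:KS} hold with $N\ge2$. Then $\Sigma_0=[I_N^2,\infty)$. Suppose in addition that $I_N<I_{N-1}$ and
\begin{align}
\lim_{|x|\to\infty}\int_{|r-x|<1}\Big(1-\frac{\phi_N(r)^2}{\rho(r)}\Big)dr=0.\label{eq:dominant}
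\end{align}
Then for $F=\gamma/\rho$ with a constant $\gamma>-I_N/2$,
\[
\Sigma_F=\big[\min\{I_N(I_N+2\gamma),\,I_{N-1}^2\},\,\infty\big).
\]
\end{proposition}

Condition \eqref{eq:dominant} holds if $\phi_N$ has no zeros outside some ball. Indeed, the comparison principle then gives $|\phi_N|\gtrsim e^{-(\sqrt{2I_N}+\epsilon)|r|}$ at infinity, while $|\phi_j|\lesssim e^{-(\sqrt{2I_j}-\epsilon)|r|}$ for all $j$ and $\epsilon>0$. This covers every radial $v$ with $I_N<I_{N-1}$.

Thus the intersection of all the sets $\Sigma_F$ is exactly $[I_{N-1}^2,\infty)$ whenever $I_N=I_{N-1}$ or \eqref{eq:dominant} holds. We do not know whether \eqref{eq:dominant} follows from Assumption~\ref{as:KS} when $I_N<I_{N-1}$.

\begin{corollary}[Degenerate highest occupied level]\label{cor:degenerate}
Let Assumption~\ref{as:KS} hold with $I_{N-1}=I_N$. Then $\mathcal D_F\subset\mathcal D_0$ for every admissible $F$. Equality holds if $F=F_1+F_2$, where $F_1\in\mathcal B(X,X^\star)$ is admissible and compact at finite energy, and $F_2\ge0$ is any self-adjoint kernel.
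\end{corollary}

\begin{remark*}[Spin]
For $N$ doubly occupied orbitals and kernels acting on the total density, $B$ is multiplied by $\sqrt2$ on singlet excitations and vanishes on triplets. Theorem~\ref{thm:threshold} and Corollary~\ref{cor:degenerate} therefore hold for closed shells, with the $I_j$ labelling spatial orbitals. The degenerate case includes the noble gases from neon onwards.
\end{remark*}

\subsection{Applications}

In this subsection $H=-\frac12\Delta+V$ acts on antisymmetric functions on $\R^{3N}$ and has a gap. The real potential $V$ is $\Delta$-bounded with relative bound zero. This includes Kohn-Sham and molecular Hamiltonians. Let $\tau(r)=N\int|\nabla_r\Psi_0(r,\tilde r)|^2d\tilde r$. We consider the forms
\begin{align}
f(n,n)=\iint\frac{\overline{n(r)}n(r')}{|r-r'|}\,dr\,dr'+\int\Big(\nabla\bar n\cdot a\nabla n+2\,\mathrm{Re}(\bar n\,b\cdot\nabla n)+c|n|^2\Big)dr,\label{eq:form}
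\end{align}
where $a$, $b$, $c$ are measurable functions whose values are real symmetric matrices, real vectors and real numbers. For a GGA energy $\int e(\rho,\nabla\rho)$ with $e=e(\rho,g)$, they are $a=\partial_g^2e$, $b=\partial_\rho\partial_ge$ and $c=\partial_\rho^2e$, evaluated at $(\rho,\nabla\rho)$. The ALDA is the case $a=b=0$. The size of the coefficients is measured by
\[
m=|a|(\rho+\tau)+|b|\sqrt{\rho(\rho+\tau)}+|c|\rho .
\]
Let $m$ be locally bounded on an open set $U$. A kernel $F$ \emph{realizes $f$ on $U$} if every $n\in X$ with compact support in $U$ belongs to $D(F)$ and satisfies $\inner{n,Fn}=f(n,n)$.

\begin{theorem}[Semi-local kernels]\label{thm:gga}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If some admissible kernel realizes $f$ on $U$, then there is $\delta>0$ such that
\begin{align}
1+4\rho(r)a(r)\ge\delta\label{eq:elliptic}
\end{align}
as a matrix, for almost every $r\in U$.
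\item If $m\in L^\infty(\R^3)$, then $f$ is the form of a kernel $F\in\mathcal B(X,X^\star)$. This kernel is admissible if and only if \eqref{eq:elliptic} holds almost everywhere for some $\delta>0$.
\item If this kernel is admissible and $m\to0$ at infinity, then $\mathcal D_F=\mathcal D_0$.
\end{enumerate}
\end{theorem}

The eigenvalues of $1+4\rho a$ are the quantities on which Anantharaman and Canc\`es \cite{AC} impose positivity conditions to construct two-electron GGA ground states. Theorem~\ref{thm:gga} shows that their positivity along the density decides the linear response problem, for any $N$.

\begin{remark*}[A well-posed example]
Exchange functionals have the form $e=\rho^{4/3}e_0(x)$ with $x=\rho^{-4/3}\nabla\rho$. In this case
\[
a=\rho^{-\frac43}e_0'',\qquad b=-\tfrac43\rho^{-1}e_0''x,\qquad c=\tfrac49\rho^{-\frac23}(e_0-x\cdot e_0'+4x\cdot e_0''x).
\]
Suppose that $\tau\lesssim\rho$ and $|\nabla\rho|\ge\nu\rho$ for some $\nu>0$, as for a hydrogenic ground state with nuclear charge $\nu/2$. Then $|x|\ge\nu\rho^{-1/3}$, and
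\[
m\lesssim|x||e_0''|+|x|^{-1}|e_0-x\cdot e_0'|,\qquad 4\rho|a|\le4\nu^{-1}|x||e_0''|.
\]
For B88 \cite{B88} and PBE \cite{PBE} exchange, both right-hand sides tend to zero as $|x|\to\infty$. For large $\nu$ these kernels are therefore admissible and leave the threshold in place.
\end{remark*}

At low density the picture changes. Let $e\in C^2((0,\infty)\times\R^3)$ depend on $g$ only through $|g|$. We say that $e$ is \emph{non-convex at low density} if $x\mapsto\varrho^{-4/3}e(\varrho,\varrho^{4/3}x)$ converges in $C^2_{\rm loc}(\R^3)$, as $\varrho\to0$, to a function $e_0$ that is not convex.

Since bounded convex functions are constant, every exchange GGA with a bounded non-constant enhancement factor has this property. So does B88, for which $e_0''(0)<0$. For the full PBE functional, with PW92 as its local correlation, the formulas of \cite{PBE} give
\[
e_0(x)=-c_1-\frac{c_2|x|^2}{1+c_3|x|^2}-\frac{c_4}{1+c_5|x|^2+c_5^2|x|^4}
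\]
with positive constants $c_i$. This limit is again bounded and non-constant.

\begin{corollary}[Ill-posedness upon dissociation]\label{cor:nogo}
Let Assumption~\ref{as:KS} hold, and let $e$ be non-convex at low density.
\begin{enumerate}[label=(\roman*)]
\item There is $\epsilon_*>0$, depending only on $e$, with the following property. Suppose that $\rho$ has a critical point $r_0\notin\mathcal S$ with
\[
\rho(r_0)\le\epsilon_*\min\{1,\norm{\sqrt\rho}_{L^1}^{-2}\}.
\]
Then \eqref{eq:Dyson} has no solution, up to any time, for any kernel that realizes $f$ on $\R^3\setminus\mathcal S$.
\item Suppose that $v$ is even, $\mathcal S=\{R_1,\dots,R_M\}$, $|v(r)|\le\lambda\sum_k|r-R_k|^{-1}$ and $I_N\ge\kappa^2/2>0$. Then (i) applies once $\min_k|R_k|$ exceeds a constant that depends only on $e,N,M,\lambda,\kappa$.
\end{enumerate}
\end{corollary}

For instance, (ii) applies to $\mathrm H_2^+$ at all large bond lengths. The corollary takes $v$ as given and makes no claim about the existence of self-consistent GGA ground states. Instabilities of the GGA response in the tail of the density were observed numerically, for a different functional, in \cite{GHAK}.

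\medskip
\textit{Outline of the paper.} Section~\ref{sec:background} lists the standard tools that we need, and Section~\ref{sec:proofs} contains the proofs. The appendix proves a known lower bound on the decay of orbitals in the form used here.

\subsection*{Notation}

We write $\widehat u(z)=\int u(t)e^{itz}dt$. Inner products and pairings are antilinear in the first argument. The symbol $\lesssim$ denotes an inequality up to a constant factor, and $H^s$ denotes the usual Sobolev space. The orthogonal projections on $\K_b$ and $\K_d$ are $P_b$ and $P_d$.

\section{Mathematical background}\label{sec:background}

\subsection{Operator theory}

Besides Weyl's theorem on the essential spectrum, we use three facts \cite{Kato,RS}.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} For bounded operators $T_1,T_2$, the operator $1-T_1T_2$ is invertible (respectively Fredholm) if and only if $1-T_2T_1$ is.
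\item\label{O2} A symmetric operator that maps its domain onto the whole Hilbert space is self-adjoint and has a bounded inverse.
\item\label{O3} (Heinz inequality) If $T_1,T_2\ge0$ are bounded and injective and $T_1^{-1}T_2$ is bounded, then $T_1^{-1/2}T_2^{1/2}$ is bounded.
\end{enumerate}

\subsection{Causal distributions}

A tempered distribution $u$ with values in a Banach space and support in $[t_0,\infty)$ satisfies
\begin{align}
\norm{\widehat u(z)}\lesssim|z|^ke^{-t_0\im z}\qquad(\im z\ge1)\label{eq:PW}
\end{align}
for some $k$. Conversely, a holomorphic function obeying \eqref{eq:PW} in some upper half-plane is the transform of a unique distribution of exponential type, and that distribution is supported in $[t_0,\infty)$. Convolutions are transformed into products.

\subsection{Orbitals}

Under Assumption~\ref{as:KS}, $D(h)=H^2(\R^3)$ and $\ess(h)=[0,\infty)$. By elliptic regularity, elements of $D(h^2)$ are continuous on $\R^3$ and $C^1$ on $\R^3\setminus\mathcal S$. Eigenfunctions with negative eigenvalue decay exponentially and, by unique continuation, vanish on no open set. The lowest one has no zeros, so $\rho>0$. See \cite{RS,Simon}.

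\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:wp}}

Define
\[
K=L^*FL,\qquad S_0(z)=(A^2-z^2)G=1-(1+z^2)G,\qquad S(z)=S_0(z)+K,
\]
where $D(K)=\{w\in\K:Lw\in D(F)\}$. The operator $K$ vanishes on $\ker L$, and on $(\ker L)^\perp$ it is unitarily equivalent to $F$. Hence $K$ is self-adjoint if and only if $F$ is. For $u=G^{1/2}w$,
\begin{align}
\inner{w,S(i\eta)w}=q_F(u)+\eta^2\norm u^2,\qquad\norm w^2=\norm{Au}^2+\norm u^2.\label{eq:formS}
\end{align}
So (c) says that, for some $\eta_0>0$, the operator $S(i\eta_0)$ is self-adjoint with a positive lower bound. For $\im z>0$ the operator $S_0(z)$ is invertible, and $\widehat{\chi_0}(z)=-LS_0(z)^{-1}L^*$. Write $\varepsilon(z)=1-\widehat{\chi_0}(z)F:D(F)\to X$.

\begin{lemma}[The dielectric operator]\label{lem:dielectric}
Let $\im z>0$. If $\varepsilon(z)$ is onto, so is $S(z)$. If $S(z)$ is bijective, so is $\varepsilon(z)$, and $\varepsilon(z)^{-1}L=LS(z)^{-1}S_0(z)$.
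\end{lemma}

\begin{proof}
Suppose that $\varepsilon(z)n=LS_0(z)^{-1}y$. Then $w=S_0(z)^{-1}(y-L^*Fn)$ satisfies $Lw=n$, and therefore $S(z)w=y$. This proves the first claim. Taking $y=0$ shows that $\varepsilon(z)$ is injective if $S(z)$ is. The rest follows from $\varepsilon(z)L=LS_0(z)^{-1}S(z)$.
\end{proof}

\subsubsection*{Necessity}

\emph{(a) implies (b).} We use a cut-off argument from the theory of distribution semigroups \cite{Chazarain}. Let $\chi$ be a solution up to time $t_*$, and let $0<t_0<t_*$. Choose $\zeta\in C_c^\infty((-\infty,t_*))$ equal to $1$ near $[0,t_0]$. The distribution $R=\zeta\chi-\chi_0-\chi_0\star\zeta F\chi$ is tempered and supported in $[t_0,\infty)$. Since $\widehat{\zeta\chi}(z)=\chi(\zeta e^{iz\cdot})$ maps into $D(F)$, we obtain
\begin{align}
\varepsilon(z)\,\widehat{\zeta\chi}(z)=\widehat{\chi_0}(z)+\widehat R(z).\label{eq:cutoff}
\end{align}
For $\eta\ge1$ we have $0<S_0(i\eta)\le\eta^2$. Thus $\widehat{\chi_0}(i\eta):X^\star\to X$ has an inverse of norm at most $\eta^2$. By \eqref{eq:PW}, the right-hand side of \eqref{eq:cutoff} is invertible at $z=i\eta$ for all large $\eta$. This gives (b).

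\emph{(b) implies (c).} By Lemma~\ref{lem:dielectric} and \ref{O2}, there is $\eta_0>0$ such that $S(i\eta)$ is self-adjoint and invertible for all $\eta\ge\eta_0$. Put
\begin{align}
S=S(i\eta_0),\qquad T=G^{1/2}S^{-1}G^{1/2}.\label{eq:T}
\end{align}
Then $1+sGS^{-1}=(S+sG)S^{-1}$ is invertible for every $s\ge0$. By \ref{O1}, so is $1+sT$, and hence $T\ge0$. As $G^{1/2}$ has dense range, $S^{-1}\ge0$. Therefore $S\ge\norm{S^{-1}}^{-1}$, which is (c).

\subsubsection*{The Casida operator}

Assume (c). Fix $\eta_0>0$ such that $S=S(i\eta_0)$ has a positive lower bound, and define $T$ by \eqref{eq:T}. This operator is bounded, non-negative and injective. Let
\[
\Cas=T^{-1}-\eta_0^2.
\]
Since $S^{-1/2}G^{1/2}$ is injective with dense range, its polar decomposition is $\mathcal VT^{1/2}$ with $\mathcal V$ unitary. The bounded operator $J=S^{-1/2}\mathcal V$ satisfies
\begin{align}
JJ^*=S^{-1},\qquad G^{1/2}J=T^{1/2},\qquad JT^{1/2}=S^{-1}G^{1/2}.\label{eq:J}
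\end{align}
Thus the form domain of $\Cas$ is $\ran T^{1/2}=G^{1/2}D(S^{1/2})$, and $\norm{T^{-1/2}G^{1/2}w}=\norm{S^{1/2}w}$. By \eqref{eq:formS}, and because $D(S)$ is a core for $S^{1/2}$, the form of $\Cas$ is the closure of $q_F$.

With $s=\eta_0^2+z^2$ we have $S(z)S^{-1}=1-sGS^{-1}$. By \ref{O1},
\begin{align}
S(z)\text{ is invertible (Fredholm)}\iff z^2\notin\sigma(\Cas)\quad(z^2\notin\ess(\Cas)).\label{eq:Fredholm}
\end{align}
In the invertible case, \eqref{eq:J} gives
\begin{align}
S(z)^{-1}&=S^{-1}+sS^{-1}G^{1/2}(1-sT)^{-1}G^{1/2}S^{-1}\notag\\
&=J(1-sT)^{-1}J^*=J(\Cas+\eta_0^2)(\Cas-z^2)^{-1}J^*.\label{eq:Sinverse}
\end{align}
If $\im z\ge\eta_0+1$ and $\lambda\ge-\eta_0^2$, then $|\lambda-z^2|=|\sqrt\lambda-z||\sqrt\lambda+z|\ge1$. Hence $\norm{S(z)^{-1}}\lesssim|z|^2$ in this half-plane.

\subsubsection*{Existence, uniqueness and the solution formula}

For $\im z\ge\eta_0+1$, put $\widehat{\chi_F}(z)=-LS(z)^{-1}L^*$. Then $\varepsilon(z)\widehat{\chi_F}(z)=\widehat{\chi_0}(z)$. Moreover,
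\[
L^*F\widehat{\chi_F}(z)=(S_0(z)S(z)^{-1}-1)L^*,
\]
and $L^*$ is an isometry. So both $\widehat{\chi_F}$ and $F\widehat{\chi_F}$ are holomorphic and polynomially bounded. They are thus the transforms of distributions $\chi_F$ and $W$ supported in $[0,\infty)$. The operators $\chi_F(\varphi)$ and $W(\varphi)$ are absolutely convergent integrals along a horizontal line, and $F$ is closed. Hence $W(\varphi)=F\chi_F(\varphi)$, and $\chi_F$ is a solution for all times. This proves (a).

Let $\chi$ be any solution up to time $t_*$. By \eqref{eq:cutoff},
\[
\widehat{\zeta\chi}(z)-\widehat{\chi_F}(z)=\varepsilon(z)^{-1}\widehat R(z).
\]
By Lemma~\ref{lem:dielectric}, $\varepsilon(z)^{-1}$ is polynomially bounded, so this difference obeys \eqref{eq:PW}. Thus $\chi=\chi_F$ on $(-\infty,t_0)$ for every $t_0<t_*$.

Finally, $G^{-1/2}T^{1/2}=J$ is bounded, so $G^{-1/4}T^{1/4}$ is bounded by \ref{O3}. Hence $Y=ZT^{1/4}$ is bounded from $\K$ to $L^2_{1/\rho}$. Since $LJ=ZT^{1/2}=YT^{1/4}$, equation \eqref{eq:Sinverse} yields the first formula in \eqref{eq:Casida}. The function $(\lambda+\eta_0^2)^{1/2}\sin(t\sqrt\lambda)/\sqrt\lambda$ is continuous, and is bounded on $\sigma(\Cas)$ by a multiple of $e^{\eta_0t}$. So the second formula in \eqref{eq:Casida} defines a strongly continuous function. Its transform is $\widehat{\chi_F}$, because $\int_0^\infty e^{itz}\sin(t\sqrt\lambda)/\sqrt\lambda\,dt=(\lambda-z^2)^{-1}$. \qed

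\subsection{Proof of Theorem~\ref{thm:domain}}

The space $\K_d$ reduces $A$ and lies in $\ker L$. Hence it reduces $K$, $S(z)$, $T$ and $\Cas$, and $\Cas=A^2$ on it. In particular, \eqref{eq:Fredholm} also holds for the restrictions to $\K_b$. Write $L_F=LJ$, $S_0=S_0(i\eta_0)$ and $T_0=(A^2+\eta_0^2)^{-1}$. The next lemma is the analogue of a familiar fact in control theory: feedback does not change the unobservable subspace.

\begin{lemma}[The dark subspace]\label{lem:dark}
$\K_d=\{u:L_Fg(\Cas)u=0\text{ for all bounded Borel }g\}$.
\end{lemma}

\begin{proof}
Call the right-hand side $\mathcal N$. On $\K_d$ both $J$ and $\Cas$ are functions of $A$, so $\K_d\subset\mathcal N$. Let $u\in\mathcal N$. By \eqref{eq:J}, the vector $w=S^{-1}G^{1/2}u$ satisfies $Lw=L_FT^{1/2}u=0$. Hence $Kw=0$ and $w=S_0^{-1}G^{1/2}u$, so $Tu=T_0u$. Thus $\mathcal N$ is invariant under $T_0$ and reduces $A$. Moreover, $L$ vanishes on $S_0^{-1}G^{1/2}\mathcal N$, which is dense in $\mathcal N$. Therefore $\mathcal N\subset\K_d$.
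\end{proof}

\emph{Proof of (i).} We have $Z(\lambda-\Cas)^{-1}Z^*=L_F(\Cas+\eta_0^2)(\lambda-\Cas)^{-1}L_F^*$, and only $\K_b$ contributes. So $\Sigma_F\subset\ess(\Cas|_{\K_b})$.

Conversely, let $\lambda_0\in\R\setminus\Sigma_F$, and let $P^\Cas$ be the spectral measure of $\Cas$. Stieltjes inversion shows that $L_FP^\Cas(U)=0$ for a punctured neighborhood $U$ of $\lambda_0$. By Lemma~\ref{lem:dark}, $P^\Cas(U)P_b=0$. The residue at $\lambda_0$ has finite rank, and hence so does $L_FP^\Cas(\{\lambda_0\})$. By the same lemma, $L_F$ is injective on $P^\Cas(\{\lambda_0\})\K_b$. So $\lambda_0\notin\ess(\Cas|_{\K_b})$.

\emph{Proof of (ii).} The hypothesis says that $KP_E$ is everywhere defined and compact. Hence
\[
(T-T_0)P_E=-G^{1/2}S^{-1}KP_ES_0^{-1}G^{1/2}
\]
is compact. Since $\norm{G^{1/2}(1-P_E)}\to0$ as $E\to\infty$, the operator $T-T_0$ is compact. Now apply Weyl's theorem on $\K_b$, and use (i).

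\emph{Proof of (iii).} Multiplication by $\rho^{\pm1/2}$ identifies $L^2_\rho$ and $L^2_{1/\rho}$ with one Hilbert space. Regarded as a map into this space, $L$ satisfies $\norm{L(1-P_E)}\to0$. So a bounded kernel is compact at finite energy if and only if $K$ is compact. If $K$ is compact, the operators $T$ belonging to $F+F'$ and to $F'$ differ by a compact operator, and $\Sigma_{F+F'}=\Sigma_{F'}$.

The converse is in the spirit of the converse to Weyl's theorem \cite{GW}. Let $R=LS^{-1}L^*$ and $R_0=LS_0^{-1}L^*$, and take $F'=-W^2$ with $W\ge0$ bounded. By (i), \eqref{eq:Fredholm} and \ref{O1},
\[
-\eta_0^2\in\Sigma_{F+F'}\iff S-L^*W^2L\text{ is not Fredholm}\iff1\in\ess(WRW).
\]
Likewise, $-\eta_0^2\in\Sigma_{F'}$ if and only if $1\in\ess(WR_0W)$. By rescaling $W$, the hypothesis implies that $WRW$ and $WR_0W$ have the same essential norm. The choice $W=(R_0+\epsilon)^{-1/2}$ gives $R\le R_0+\epsilon$ in the Calkin algebra. Exchanging $R$ and $R_0$ and letting $\epsilon\to0$, we find that $R_0-R$ is compact.

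The resolvent identity gives $R_0-R=R_0FR=RFR_0$. Hence $R_0FR_0=(R_0-R)(1+FR_0)$ is compact. Since $R_0(R_0+\epsilon)^{-1/2}\to R_0^{1/2}$ in norm, $R_0^{1/2}FR_0^{1/2}$ is compact. Finally, $LS_0^{-1/2}$ is the product of $R_0^{1/2}$ and a partial isometry. So $S_0^{-1/2}KS_0^{-1/2}$, and with it $K$, is compact. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}}

Let $Q$ be the projection on the orthogonal complement of $\phi_1,\dots,\phi_N$. The singly excited determinants span a subspace $\K^1\subset\K$ that reduces $A$, and $B$ vanishes on its orthogonal complement. Hence $\K_b\subset\K^1$. We identify $\K^1$ with $(QL^2(\R^3))^N$. Writing $\phi=(\phi_1,\dots,\phi_N)$, we then have
\[
(A\Phi)_j=(h+I_j)\Phi_j,\qquad B\Phi=\phi\cdot\Phi.
\]
On $\K^1$ the graph norm of $A^{1/2}$ is equivalent to the $H^1$ norm.

We will construct singular sequences for $A$ inside $\ker B$, where the kernel has no effect. The difficulty is that some of these sequences are dark, and so leave no trace in $\chi_F$. To show that not all of them are, we count first order jets. For $\mathcal O\subset\{1,\dots,N\}$ and a $\C^{\mathcal O}$-valued function $d$, write $\mathrm j\,d(r)=(d(r),\nabla d(r))\in\C^{\mathcal O}\otimes\C^4$.

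\begin{lemma}[Jets of dark vectors]\label{lem:jets}
Let $\mathcal O$ have $p$ elements and contain $N-1$ and $N$. Let $\mathcal W$ be the space of those $d\in\K_d\cap\K^1\cap D(A^2)$ with $d_j=0$ for $j\notin\mathcal O$. Then $\dim\{\mathrm j\,d(r):d\in\mathcal W\}\le4p-5$ for every $r\notin\mathcal S$.
\end{lemma}

\begin{proof}
Each $d\in\mathcal W$ is $C^1$ outside $\mathcal S$ and satisfies $Bd=BAd=0$. Since $\Delta\phi_j=2(v+I_j)\phi_j$, the second equation reads $d\cdot\Delta\phi=\phi\cdot\Delta d$. We combine this with $\Delta(\phi\cdot d)=0$. Together with $\phi\cdot d=0$ and its gradient, we obtain five linear conditions on the jet:
\begin{gather*}
\sum_j\phi_jd_j=0,\qquad\sum_j(\phi_j\nabla d_j+d_j\nabla\phi_j)=0,\\
\sum_j\big(\nabla\phi_j\cdot\nabla d_j+2I_j\phi_jd_j\big)=0 .
\end{gather*}
All sums run over $\mathcal O$.

These conditions are independent wherever $\phi_N\nabla\phi_{N-1}-\phi_{N-1}\nabla\phi_N\ne0$. Indeed, take a vanishing linear combination with coefficients $\alpha\in\C$, $\beta\in\C^3$ and $\gamma\in\C$. The coefficient of $\nabla d_j$ gives $\phi_j\beta+\gamma\nabla\phi_j=0$ for $j\in\mathcal O$. At such a point this forces $\gamma=0$, then $\beta=0$, and finally $\alpha=0$.

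These points are dense. Otherwise, there is a ball on which $\phi_N\ne0$ and $\phi_{N-1}=c\phi_N$ for a constant $c$. If $I_{N-1}\neq I_N$, the eigenvalue equations give $\phi_{N-1}=0$ on the ball. If $I_{N-1}=I_N$, the eigenfunction $\phi_{N-1}-c\phi_N$ vanishes there. Both contradict unique continuation.

So any $4p-4$ elements of $\mathcal W$ have linearly dependent jets on a dense set. By continuity, the same holds at every $r\notin\mathcal S$.
\end{proof}

Let $\mathcal I=\{j:I_j=I_N\}$ label the highest occupied level.

\begin{lemma}[Flat multiples of the orbitals]\label{lem:flat}
There are real bounded Lipschitz functions $f_n$, vanishing for $|r|\le n$, such that $g^n=f_n\phi$ satisfies
\[
\norm{g^n}_{L^2}=1,\qquad\norm{\nabla g^n}_{L^2}\to0,\qquad\norm{g^n_j}_{L^2}\to0\quad(j\notin\mathcal I).
\]
\end{lemma}

\begin{proof}
Let $\beta=\sqrt{2I_N}+1/n$. Put $f=\zeta\min\{e^{\beta|r|},M\}$, where the cut-off $\zeta$ is $0$ for $|r|\le n$ and $1$ for $|r|\ge n+1$. Then
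\[
\int|\nabla f|^2\rho\le\beta^2\int f^2\rho+C_n
\]
with $C_n$ independent of $M$. By Lemma~\ref{lem:decay}, $\int f^2\rho\to\infty$ as $M\to\infty$. Taking $M$ large and normalizing, we obtain $f_n$ with $\int f_n^2\rho=1$ and $\frac12\int|\nabla f_n|^2\rho\le I_N+o(1)$.

Now sum the identities $\inner{f_n\phi_j,(h+I_j)f_n\phi_j}=\frac12\int|\nabla f_n|^2\phi_j^2$ over $j$. This gives
\[
\tfrac12\norm{\nabla g^n}^2+\sum_j(I_j-I_N)\norm{g^n_j}^2=\tfrac12\int|\nabla f_n|^2\rho-I_N-\int vf_n^2\rho\le o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Suppose that the theorem fails. Since $\Sigma_F$ is closed, there is an open interval of frequencies $\omega>I_{N-1}$ with $\omega^2\notin\Sigma_F$. After discarding countably many values, we can choose $\omega$ such that $\omega^2\notin\sigma(\Cas|_{\K_b})$ and, for each $j$, either $\omega>I_j$ or $\omega-I_j\notin\sigma(h)$. Let $\mathcal O=\{j:I_j<\omega\}$ be the set of open channels and $p=|\mathcal O|$. This set contains $\mathcal I$ and $N-1$.

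\emph{Step 1: singular sequences in $\ker B$.} For $j\in\mathcal O$, let $\Lambda_j$ be the vertex set of a regular tetrahedron inscribed in the sphere $|k|^2=2(\omega-I_j)$. Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\C^N$. For each triple $(l,j,k)$ with $l\in\mathcal I$, $j\in\mathcal O\setminus\{l\}$ and $k\in\Lambda_j$, define
\[
\Theta^n=e^{ik\cdot r}(g^n_l\mathbf e_j-g^n_j\mathbf e_l).
\]
Then $\phi\cdot\Theta^n=0$ pointwise, and $\Theta^n\rightharpoonup0$ in $H^1$. Moreover,
\begin{align}
(h+I_a-\omega)\Theta^n_a\to0\quad\text{in }H^{-1}\text{ for every index }a.\label{eq:Weyl}
\end{align}
For $a=j$, this follows from $|k|^2=2(\omega-I_j)$, $\norm{\nabla g^n}\to0$ and the decay of $v$. For $a=l$ the same argument applies if $j\in\mathcal I$. If $j\notin\mathcal I$, then $\Theta^n_l\to0$ in $H^1$.

In the closed subspace $\{\Theta\in(H^1)^N:\phi\cdot\Theta=0\}$, membership in $\K^1$ is given by finitely many continuous linear conditions. Since $\Theta^n\rightharpoonup0$, there are $\Phi^n\in\K^1\cap D(A^{1/2})$ with $B\Phi^n=0$ and $\Phi^n-\Theta^n\to0$ in $H^1$. By \eqref{eq:Weyl},
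\begin{align}
(1+A)^{-1/2}(A-\omega)\Phi^n\to0.\label{eq:Weyl2}
\end{align}

\emph{Step 2: these sequences are asymptotically dark.} Put $w^n=G^{-1/2}A^{-1/2}\Phi^n$. Then $Lw^n=\sqrt2B\Phi^n=0$, so $w^n\in D(K)$ and $Kw^n=0$. By \eqref{eq:Weyl2} and the gap,
\[
S(\omega)w^n=(A+\omega)G^{1/2}A^{-1/2}(A-\omega)\Phi^n\to0.
\]
The operator $S(\omega)$ is invertible on $\K_b$, by \eqref{eq:Fredholm}. Hence $P_bw^n\to0$, and therefore $P_b\Phi^n\to0$ in $H^1$.

Let $\Pi$ be the spectral projection of $A$ on a small interval around $\omega$. By \eqref{eq:Weyl2}, $(1-\Pi)\Phi^n\to0$ in $H^1$. So the dark vectors $d^n=\Pi P_d\Phi^n$ satisfy
\[
d^n-\Theta^n\to0\quad\text{in }H^1.
\]
If the interval is small enough, $\Pi$ annihilates the channels $j\notin\mathcal O$. Hence $d^n$ belongs to the space $\mathcal W$ of Lemma~\ref{lem:jets}.

\emph{Step 3: counting jets.} Summing over the finitely many triples, put
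\[
\mathcal E_n=\sum_{(l,j,k)}|\mathrm j\,d^n-\mathrm j\,\Theta^n|^2+|\nabla g^n|^2+\sum_{j\notin\mathcal I}|g^n_j|^2.
\]
We have $\int\mathcal E_n\to0$ and $\int|g^n|^2=1$. So there are points $r_n\notin\mathcal S$, at which $g^n$ is differentiable and non-zero, with $\mathcal E_n(r_n)/|g^n(r_n)|^2\to0$. Along a subsequence, $g^n(r_n)/|g^n(r_n)|$ converges to a unit vector $u$ supported in $\mathcal I$. For each triple,
\[
\frac{e^{-ik\cdot r_n}}{|g^n(r_n)|}\,\mathrm j\,d^n(r_n)\longrightarrow(u_l\mathbf e_j-u_j\mathbf e_l)\otimes(1,ik).
\]
Fix $l\in\mathcal I$ with $u_l\ne0$. The $p-1$ vectors $u_l\mathbf e_j-u_j\mathbf e_l$, $j\in\mathcal O\setminus\{l\}$, are linearly independent. For each $j$, so are the four vectors $(1,ik)$, $k\in\Lambda_j$. We thus have $4p-4$ linearly independent limits. For large $n$, the corresponding elements of $\mathcal W$ have linearly independent jets at $r_n$. This contradicts Lemma~\ref{lem:jets}.
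\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp} and Corollary~\ref{cor:degenerate}}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $E<I_{N-1}$. In $P_E\K^1$, the vectors with only an $N$-th component form a subspace of finite codimension. No such vector $d\neq0$ is dark, because $d_N$ is continuous and $\phi_N\neq0$ on a dense set. Hence $P_E(\K^1\cap\K_d)$ is finite-dimensional. By Theorem~\ref{thm:domain}(i), $\Sigma_F$ and $\ess(\Cas|_{\K^1})$ therefore agree below $I_{N-1}^2$, for every admissible $F$. With Theorem~\ref{thm:threshold}, this gives
\begin{align}
\Sigma_F=\ess(\Cas|_{\K^1}).\label{eq:K1}
\end{align}
For $F=0$ the right-hand side is $[I_N^2,\infty)$.

For $F=\gamma/\rho$, we have $B^*FB=\gamma Q\,uu^{\mathsf T}$ on $\K^1$, where $u=\phi/\sqrt\rho$. The matrix function $D=uu^{\mathsf T}-\mathbf e_N\mathbf e_N^{\mathsf T}$ is bounded. By \eqref{eq:dominant}, its $L^3$ norm on unit balls tends to zero at infinity. The Sobolev and Rellich theorems then show that $D$ is compact from $H^1$ to $L^2$. Replacing $uu^{\mathsf T}$ by $\mathbf e_N\mathbf e_N^{\mathsf T}$ therefore changes $K$ and $T$ by compact operators. So $\Cas|_{\K^1}$ has the same essential spectrum as
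\[
\bigoplus_{j<N}(h+I_j)^2\ \oplus\ (h+I_N)(h+I_N+2\gamma)\quad\text{on }(QL^2)^N.
\]
That set is $[I_{N-1}^2,\infty)\cup[I_N(I_N+2\gamma),\infty)$, and \eqref{eq:K1} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degenerate}]
Theorem~\ref{thm:threshold} gives $\Sigma_0=[I_N^2,\infty)\subset\Sigma_F$. A sum $F=F_1+F_2$ as in the statement is self-adjoint and satisfies \eqref{eq:Garding}. Its operator $S$ dominates that of $F_1$, so its operator $T$ is dominated by that of $F_1$. Comparing essential norms on $\K_b$ gives $\inf\Sigma_F\ge\inf\Sigma_{F_1}$. The latter equals $I_N^2$ by Theorem~\ref{thm:domain}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gga}}

Here $D(A)=H^2\cap\K$ and $D(A^{1/2})=H^1\cap\K$. For every $\epsilon>0$,
\begin{align}
\big|\norm{A^{1/2}\Phi}^2-\tfrac12\norm{\nabla\Phi}^2\big|\le\epsilon\norm{\nabla\Phi}^2+C_\epsilon\norm\Phi^2.\label{eq:kinetic}
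\end{align}
Since $\Psi_0\in H^2$, the density $\rho$ is bounded. The integral kernel $\sqrt{\rho(r)\rho(r')}/|r-r'|$ is therefore square integrable. So the Coulomb term in \eqref{eq:form} is compact from $L^2_{1/\rho}$ to $L^2_\rho$, as in \cite{Corso}. Let $f_{xc}$ be the remaining part of $f$.

For $\Phi\in H^1\cap\K$, put $\rho_\Phi=N\int|\Phi|^2d\tilde r$, $\tau_\Phi=N\int|\nabla_r\Phi|^2d\tilde r$ and $n=B\Phi$. Then $\nabla n=y+y'$, where
\[
y=N\int\Psi_0\nabla_r\Phi\,d\tilde r,\qquad y'=N\int\Phi\nabla_r\Psi_0\,d\tilde r.
\]
The Cauchy-Schwarz inequality gives
\[
|n|^2\le\rho\rho_\Phi,\qquad|y|^2\le\rho\tau_\Phi,\qquad|y'|^2\le\tau\rho_\Phi.
\]
If $m$ is bounded on a set $\mathcal U$ outside which $n$ and $\nabla n$ vanish, it follows that
\begin{gather}
\Big|f(n,n)-\int_{\mathcal U}\bar y\cdot ay\Big|\lesssim\norm\Phi\norm\Phi_{H^1},\label{eq:principal}\\
|f_{xc}(B\Phi',n)|\lesssim\norm{\Phi'}_{H^1}\Big(\Big\lVert\frac{m\nabla n}{\sqrt{\rho+\tau}}\Big\rVert_{L^2}+\Big\lVert\frac{mn}{\sqrt\rho}\Big\rVert_{L^2}\Big)\lesssim\norm{\Phi'}_{H^1}\norm\Phi_{H^1}.\label{eq:bilinear}
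\end{gather}
Quotients are set to zero where the denominator vanishes.

\emph{Proof of (i).} As in the classical converse to G\aa rding's inequality, we use rapidly oscillating test functions. To keep their densities compactly supported, we generate them by deforming $\Psi_0$. Let $\zeta\in C_c^\infty(U)$ be real and let $\vartheta\in\R^3$ be a unit vector. Set
\[
\xi(r)=-k^{-2}\zeta(r)e^{ik\vartheta\cdot r}\vartheta,\qquad\Phi=\sum_{j=1}^N\big(2\xi(r_j)\cdot\nabla_j+\dive\xi(r_j)\big)\Psi_0.
\]
Since $\Psi_0\in H^2$ is real, integration by parts shows that $\Phi\in H^1\cap\K$ and $B\Phi=\dive(\rho\xi)$. In particular, $n=B\Phi$ is supported in $\mathcal U=\operatorname{supp}\zeta$. As $k\to\infty$, we have $\norm\xi_{C^1}=O(1/k)$, and so
\[
\norm\Phi=O(1/k),\qquad\nabla_r\Phi=\zeta(r)e^{ik\vartheta\cdot r}\vartheta\,\Psi_0+O_{L^2}(1/k).
\]
By \eqref{eq:kinetic} and \eqref{eq:principal},
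\[
\norm{A^{1/2}\Phi}^2\to\frac12\int\rho\zeta^2,\qquad f(n,n)\to\int\rho^2\zeta^2\,\vartheta\cdot a\vartheta.
\]
Thus \eqref{eq:Garding2} implies $\int\rho\zeta^2(1+4\rho\,\vartheta\cdot a\vartheta-\delta)\ge0$ for all $\zeta$ and $\vartheta$. Since we may take $\delta\le1$, this proves \eqref{eq:elliptic}.

\emph{Proof of (ii).} By \eqref{eq:bilinear}, $f$ is bounded on $X$, so it defines a self-adjoint kernel. Necessity of \eqref{eq:elliptic} follows from (i). Conversely, suppose that \eqref{eq:elliptic} holds with $\delta\le1$. Then $2\bar y\cdot ay\ge-\frac{1-\delta}2\tau_\Phi$. Since $\int\tau_\Phi=\norm{\nabla\Phi}^2$, estimates \eqref{eq:kinetic} and \eqref{eq:principal} give \eqref{eq:Garding2}.

\emph{Proof of (iii).} We check that $F$ is compact at finite energy. Let $u_j\rightharpoonup0$ in $\K$. Then $\Phi_j=A^{1/2}P_Eu_j$ tends weakly to zero in $H^2$. It suffices to show that the two $L^2$ norms in \eqref{eq:bilinear} tend to zero for $n=B\Phi_j$.

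The functions inside these norms are finite sums of terms $\int\Gamma(r,\tilde r)\Xi_j(r,\tilde r)\,d\tilde r$. Here $\Xi_j$ is $\Phi_j$ or one of its first derivatives, so $\Xi_j\rightharpoonup0$ in $H^1$, and $\norm{\Gamma(r,\cdot)}_{L^2}\lesssim m(r)$. Following the proof of \cite[Proposition 2.9]{Corso}, we split the domain into three parts.
\begin{itemize}
\item The region $|r|>R$ contributes $\lesssim\sup_{|r|>R}m$, which is small for large $R$.
\item The region $|r|\le R$, $|\tilde r|>M$ contributes at most
\[
\norm{\Gamma1_{|\tilde r|>M}}_{L^3(|r|\le R;L^2)}\norm{\Xi_j}_{L^6(\R^3;L^2)}.
\]
The second factor is bounded by Sobolev's inequality. The first tends to zero as $M\to\infty$, by dominated convergence.
\item The contribution of the remaining bounded region tends to zero as $j\to\infty$, by Rellich's theorem.
\end{itemize}
Theorem~\ref{thm:domain}(ii) now applies. \qed

\subsection{Proof of Corollary~\ref{cor:nogo}}

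\emph{Proof of (i).} The functions $a,b,c,m$ are continuous on $\R^3\setminus\mathcal S$. Since $e_0$ is radial and not convex, there is $s>0$ such that $e_0''(x)$ has a negative eigenvalue on the sphere $|x|=s$. Put $x(r)=\rho^{-4/3}\nabla\rho$. On that sphere, as $\rho\to0$,
\[
4\rho a=4\rho^{-1/3}\big(e_0''(x)+o(1)\big).
\]
So there is $\varrho_*>0$, depending only on $e$, such that $1+4\rho a$ has a negative eigenvalue wherever $|x(r)|=s$ and $\rho(r)\le\varrho_*$. By Theorems~\ref{thm:wp} and \ref{thm:gga}(i), it suffices to find one such point outside $\mathcal S$.

Let $\epsilon=\rho(r_0)$ and $\ell=\frac3{2s}\epsilon^{-1/3}$. Consider a segment of length $\ell$ that starts at $r_0$ and avoids $\mathcal S$. We have $x(r_0)=0$ and $|\nabla\rho^{-1/3}|=|x|/3$. Up to the first point of the segment at which $|x|=s$, it follows that
\[
|\rho^{-1/3}-\epsilon^{-1/3}|\le\tfrac12\epsilon^{-1/3},\qquad\text{and so}\qquad\tfrac8{27}\epsilon\le\rho\le8\epsilon.
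\]
If some such segment reaches $|x|=s$, we are done, provided that $8\epsilon_*\le\varrho_*$. Otherwise, $\rho\ge\frac8{27}\epsilon$ on the ball of radius $\ell$ around $r_0$. Then $\norm{\sqrt\rho}_{L^1}\gtrsim s^{-3}\epsilon^{-1/2}$, which is impossible for small $\epsilon_*$.

\emph{Proof of (ii).} Since $v$ is even and $H$ has a gap, $\rho$ is even. Thus $\nabla\rho(0)=0$. The eigenvalue equation gives
\[
|\phi_j|\le\mathcal G*|v\phi_j|,\qquad\mathcal G(r)=\frac{e^{-\kappa|r|}}{2\pi|r|},\qquad\norm{\mathcal G}_{L^1}=\frac2{\kappa^2}.
\]
The function $v_1=|v|1_{|v|>\kappa^2/4}$ is bounded in $L^2$ in terms of $M,\lambda,\kappa$. Since $\phi_j\in L^1$ and
\[
\norm{\phi_j}_{L^1}\le2\kappa^{-2}\norm{v_1}_{L^2}+\tfrac12\norm{\phi_j}_{L^1},
\]
the norm $\norm{\sqrt\rho}_{L^1}\le\sum_j\norm{\phi_j}_{L^1}$ is bounded independently of the $R_k$. On the other hand, $|\phi_j(0)|\le\norm{\mathcal Gv}_{L^2}\lesssim1/\min_k|R_k|$. So $r_0=0$ satisfies the hypothesis of (i) once $\min_k|R_k|$ is large. \qed

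\appendix

\section{A lower bound on the decay of orbitals}

The following result is due to Froese, Herbst, M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof \cite{FHHH}. For completeness we give a proof under Assumption~\ref{as:KS}, using Kato's monotonicity method \cite{Kato59}.

\begin{lemma}\label{lem:decay}
Let $\psi\neq0$ be a real eigenfunction of $h$ with eigenvalue $-\kappa^2/2<0$. Then $e^{\beta|r|}\psi\notin L^2$ for every $\beta>\kappa$.
\end{lemma}

\begin{proof}
Regard $u(s)=s\psi(s\,\cdot)$ as a function with values in $L^2(\mathbb S^2)$. It satisfies $u''=(\kappa^2+2v+s^{-2}\Lambda)u$, where $\Lambda=-\Delta_{\mathbb S^2}$. Fix $\alpha\in(\kappa,\beta)$. For $l\ge0$, put
\begin{gather*}
w=s^le^{\alpha s}u,\qquad q=\alpha^2-\kappa^2+\frac{2\alpha l}s+\frac{l(l+1)}{s^2},\\
E_l(s)=s^2\big(\norm{w'}^2+q\norm w^2\big)-\inner{w,\Lambda w}.
\end{gather*}
From $w''=2(\alpha+l/s)w'-(q-s^{-2}\Lambda-2v)w$, we obtain
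\begin{align*}
E_l'&=(2s+4\alpha s^2+4ls)\norm{w'}^2+(s^2q)'\norm w^2+4s^2\inner{vw,w'}\\
&\ge\Big(2s(\alpha^2-\kappa^2)-\alpha^{-1}s^2\sup_{|r|=s}v^2\Big)\norm w^2.
\end{align*}
Since $v=o(|r|^{-1/2})$, there is $R$, independent of $l$, such that $E_l$ is non-decreasing on $[R,\infty)$.

By unique continuation, $u(s_0)\ne0$ for some $s_0>R$. Then $E_l(s_0)>0$ for large $l$, and so
\[
s^2\big(\norm{w'}^2+q\norm w^2\big)\ge E_l(s_0)>0\qquad(s\ge s_0).
\]
If $e^{\beta|r|}\psi$ were in $L^2$, interior elliptic estimates would give $e^{\beta|r|}\nabla\psi\in L^2$. The left-hand side would then be integrable over $(s_0,\infty)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A.~Anantharaman and E.~Canc\`es. On Kohn-Sham models with LDA and GGA exchange-correlation functionals. arXiv:0809.5139, 2008.

\bibitem{B88} A.~D. Becke. Density-functional exchange-energy approximation with correct asymptotic behavior. \emph{Phys. Rev. A}, 38:3098--3100, 1988.

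\bibitem{Corso} T.~Carvalho Corso. A mathematical analysis of the adiabatic Dyson equation from time-dependent density functional theory. arXiv:2305.08731, 2023.

\bibitem{CDF} T.~Carvalho Corso, M.-S. Dupuy, and G.~Friesecke. The density-density response function in time-dependent density functional theory: mathematical foundations and pole shifting. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 42:1--39, 2025.

\bibitem{Casida} M.~E. Casida. Time-dependent density functional response theory for molecules. In \emph{Recent Advances in Density Functional Methods, Part I}, pages 155--192. World Scientific, 1995.

\bibitem{Chazarain} J.~Chazarain. Probl\`emes de Cauchy abstraits et applications \`a quelques probl\`emes mixtes. \emph{J. Funct. Anal.}, 7:386--446, 1971.

\bibitem{DLL} M.-S. Dupuy, E.~Letournel, and A.~Levitt. Linear response and resonances in adiabatic time-dependent density functional theory. arXiv:2408.00009, 2024.

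\bibitem{FHHH} R.~Froese, I.~Herbst, M.~Hoffmann-Ostenhof, and T.~Hoffmann-Ostenhof. $L^2$-exponential lower bounds to solutions of the Schr\"odinger equation. \emph{Comm. Math. Phys.}, 87:265--286, 1982.

\bibitem{GHAK} J.~Garhammer, F.~Hofmann, R.~Armiento, and S.~K\"ummel. On the challenge to improve the density response with unusual gradient approximations. arXiv:1806.02545, 2018.

\bibitem{GW} K.~Gustafson and J.~Weidmann. On the essential spectrum. \emph{J. Math. Anal. Appl.}, 25:121--127, 1969.

\bibitem{Kato59} T.~Kato. Growth properties of solutions of the reduced wave equation with a variable coefficient. \emph{Comm. Pure Appl. Math.}, 12:403--425, 1959.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem{PBE} J.~P. Perdew, K.~Burke, and M.~Ernzerhof. Generalized gradient approximation made simple. \emph{Phys. Rev. Lett.}, 77:3865--3868, 1996.

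\bibitem{RS} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics}, volumes I, II and IV. Academic Press, 1972--1978.

\bibitem{Simon} B.~Simon. Schr\"odinger semigroups. \emph{Bull. Amer. Math. Soc. (N.S.)}, 7:447--526, 1982.

\bibitem{Ullrich} C.~A. Ullrich. \emph{Time-Dependent Density-Functional Theory: Concepts and Applications}. Oxford University Press, 2012.

\end{thebibliography}

\end{document}
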